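# All rational solutions of the mixed nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mixed nonlinear Schrödinger (MNLS) equation governs Alfvén waves and short optical pulses when self-steepening and self-phase modulation act together. We find every solution that is a plane wave times a rational function of $x$ and $t$, assuming neither regularity nor a boundary condition. Each one comes from a plane wave by a degenerate Darboux transformation (DT). On a given background it is labelled uniquely by two integers $m,n$, a phase and $m+n$ real numbers. It is smooth on the whole plane, and its reduced denominator has degree $m(m+1)+n(n+1)$. We then obtain the long-time intensity of every solution in the list. A nonconstant intensity is localized exactly when the background is modulationally unstable or marginal. On a stable nonzero background it splits into $\lceil m/2\rceil+\lceil n/2\rceil$ algebraic solitons, located by the real zeros of Yablonskii–Vorob'ev polynomials. These results complete the construction of He, Xu and Cheng, give the degree they conjectured, and correct their localization threshold.

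**Keywords:** MNLS equation, rational solution, rogue wave, algebraic soliton, Darboux transformation.

## 1. Introduction

Rogue waves are large, short-lived waves, first studied in the ocean [1] and later in optical fibers and plasmas. Their usual model is the Peregrine solution [2] of the nonlinear Schrödinger equation, which is the first member of a hierarchy of rational solutions.

When self-steepening is added to the cubic nonlinearity, the model becomes the MNLS equation [3, 4]

$$q_t-iq_{xx}+a(q^*q^2)_x+ib\,q^*q^2=0. \tag{1}$$

We take $a>0$ and $b$ real; the reflection $x\to-x$ covers $a<0$. By a *rational solution* we mean a solution of the form $e^{i(a_1x-\omega_1t)}$ times a nonzero rational function of $(x,t)$, with $a_1,\omega_1$ real. The equation is required only where the denominator does not vanish. The standard substitution

$$q(x,t)=a^{-1/2}e^{-i(bx/a+b^2t/a^2)}\,u(x+2bt/a,\;t) \tag{2}$$

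turns these into the rational solutions, with wave number $k=a_1+b/a$, of

$$iu_t+u_{xx}+i(|u|^2u)_x=0. \tag{3}$$

Equation (3) is the reduction $w=u^*$ of the system

$$iu_t+(u_x+i\rho u)_x=0,\qquad -iw_t+(w_x-i\rho w)_x=0,\qquad \rho=uw, \tag{4}$$

whose Lax pair [5] is $\psi_x=U\psi$, $\psi_t=V\psi$, with $\psi=(\phi,\varphi)^T$ and

$$U=i\begin{pmatrix}\lambda^2&\lambda u\\-\lambda w&-\lambda^2\end{pmatrix},\qquad V=-(2\lambda^2+\rho)U-\lambda\begin{pmatrix}0&u_x\\w_x&0\end{pmatrix}. \tag{5}$$

A nonzero solution of both linear equations is called an eigenfunction at $\lambda$. If $|q|\to c_1$ as $x\to\infty$, then $|u|\to c=\sqrt a\,c_1$. We put

$$\Delta=c^2+2k=(a^2c_1^2+2aa_1+2b)/a. \tag{6}$$

A nonzero background is modulationally unstable exactly when $\Delta<0$.

The DT for (4) was developed in [6–8]. Guo, Ling and Liu [9] extended it to repeated eigenvalues and obtained higher order rogue waves and rational solitons. He, Xu and Cheng [10] constructed rational solutions of (1) and proved them smooth under a condition that amounts to $\Delta<0$. They showed that the first order solution loses its localization as $b$ grows and turns into a two-peak wave. They also conjectured that the denominator at order $m$ has degree $2m(m+1)$. For $\Delta<0$, Yang, Chen and Yang [11] expressed rogue waves of all orders by Schur polynomials, and their patterns were described in [12]. Chen and Pelinovsky [13] connected localization with modulational instability for waves built on periodic backgrounds.

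Recent work concerns the massive Thirring model, which has a closely related spectral problem. Zhao, He, Feng and Pelinovsky [14] constructed a rational hierarchy on the zero background. They described its splitting into solitons under an assumption on the number of real zeros of a polynomial. Zhao and Pelinovsky [15] separated first order rogue waves from algebraic solitons on a nonzero background, and left the higher order soliton hierarchy open.

All these works study the output of a chosen construction, which leaves two questions for (1). Are there rational solutions that the constructions miss? And what decides localization at arbitrary order, and what does a solution become when it is not localized?

Theorem 10 answers the first question with a complete list, without repetitions, for every background. For $\Delta<0$ the rogue waves produced by the degenerate DT are the only nontrivial rational solutions. For $\Delta>0$ and $ck\ne0$ there are two independent orders $m$ and $n$, whereas the construction in [10] uses equal orders. Theorems 11 and 12 give the degree and the long-time intensity of every solution, and so answer the second question. To our knowledge, the completeness of the list and the splitting into solitons at all orders are new.

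The proof of completeness adapts an idea from the rational solutions of the KdV equation [16, 17], in the form used by Duistermaat and Grünbaum [18]: the spectral problem has no monodromy, and DTs lower its exponents at infinity. Scaling a determinant to a special polynomial is the method of Yang and Yang [12, 19]. The link between mass and the number of poles in a half-plane is used in [14].

Section 2 prepares the DT. Section 3 studies the singularities of an arbitrary rational solution. Section 4 contains the classification and the asymptotics, and Section 5 concludes. Two calculations are given in the appendices.

## 2. Darboux transformation

### 2.1 One-fold Darboux transformation

**Lemma 1.** *Let $\psi$ be an eigenfunction at $\lambda=\eta\ne0$ with $\phi\varphi\not\equiv0$, and put $R=\varphi/\phi$. The matrix*

$$T(\lambda)=\begin{pmatrix}\lambda R&-\eta\\-\eta&\lambda/R\end{pmatrix},\qquad \det T=\lambda^2-\eta^2, \tag{7}$$

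*maps solutions of the Lax pair of $(u,w)$ to those of a new solution of (4),*

$$\tilde u=R(Ru+2\eta),\qquad \tilde w=R^{-1}(R^{-1}w+2\eta),\qquad \tilde\rho=\rho+2iR_x/R. \tag{8}$$

*The vector $\psi^\dagger=(1/\phi,-1/\varphi)^T$ is an eigenfunction of $(\tilde u,\tilde w)$ at $\eta$, and its DT returns $(u,w)$.*

**Proof.** The covariance is due to Imai [6]; a proof is given in [9, Theorem 1], with spectral parameter $1/(i\lambda)$ and second field $-w$. The formula for $\tilde\rho$ follows from $R_x=-i\eta(w+2\eta R+uR^2)$.

If $(\phi_2,\varphi_2)^T$ is an independent eigenfunction at $\eta$, its image under $T(\eta)$ is $\eta(\varphi\phi_2-\phi\varphi_2)\psi^\dagger$. The scalar factor is a nonzero constant because $U$ and $V$ are traceless. Finally, $\psi^\dagger$ has ratio $-1/R$, and a second use of (8) gives $(u,w)$. □

### 2.2 N-fold Darboux transformation

Let $\Pi(\lambda)=\prod_{j=1}^N(\lambda-\eta_j)$. Repeated roots are allowed, but we require $\eta_i+\eta_j\neq0$ for all $i,j$, including $i=j$. For entire functions $g_1,\dots,g_N$ of $\lambda$, let $[g_1,\dots,g_N]$ be the determinant whose $j$-th column lists the coefficients of the remainder of $g_j$ modulo $\Pi$. Up to a nonzero constant, this is the determinant of the Taylor coefficients at the roots of $\Pi$, with as many rows for each root as its multiplicity.

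Let $\psi(\lambda)$ be an eigenfunction that is entire in $\lambda$ and never zero. Put

$$\Omega=[\lambda^{N-1}\phi,\lambda^{N-2}\varphi,\lambda^{N-3}\phi,\dots],\qquad \Gamma=[\lambda^N\phi,\lambda^{N-2}\phi,\lambda^{N-3}\varphi,\lambda^{N-4}\phi,\dots]. \tag{9}$$

Define $\hat\Omega,\hat\Gamma$ by exchanging $\phi$ and $\varphi$. For $N=0$ put $\Omega=\hat\Omega=1$ and $\Gamma=\hat\Gamma=0$.

Call a row $L=(L_1,L_2)$ of polynomials in $\lambda$ *graded* if one entry is even and the other is odd.

**Lemma 2.** *Fix $(x,t)$. If graded rows $L,L'$ satisfy $L\psi\equiv L'\psi\equiv0 \pmod\Pi$ and $\deg L+\deg L'<2N$, then $L_1L_2'=L_2L_1'$.*

**Proof.** The polynomial $D=L_1L_2'-L_2L_1'$ satisfies $D\psi\equiv0\pmod\Pi$, so $\Pi$ divides $D$. Since $D$ is even or odd, $\Pi(-\lambda)$ also divides it. These two factors are coprime and $\deg D<2N$, so $D=0$. □

The next formula is the known determinant representation [6–9]. We prove it in the form needed later, where the chain of DTs is given first.

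**Theorem 3.** *Let $T=T_N\cdots T_1$ be a chain of DTs at $\eta_1,\dots,\eta_N$ such that $T\psi\equiv0\pmod\Pi$. Then $\Omega\hat\Omega\not\equiv0$, and the chain ends at*

$$u^{[N]}=\frac{\hat\Omega(\hat\Omega u+2\Gamma)}{\Omega^2},\qquad w^{[N]}=\frac{\Omega(\Omega w+2\hat\Gamma)}{\hat\Omega^2}. \tag{10}$$

**Proof.** Work at a point where all $T_j$ are finite. If $\Omega$ or $\hat\Omega$ vanishes, there is a nonzero graded row $L$ of degree less than $N$ with $L\psi\equiv0$. The rows of $T$ are graded of degree $N$. By Lemma 2 both are proportional to $L$, which contradicts $\det T\not\equiv0$.

Put $g_0=\lambda^N\phi$, $g_1=\lambda^{N-1}\varphi$, $g_2=\lambda^{N-2}\phi$, and so on. The first row of $T$ gives $\sum_{j=0}^NB_jg_j\equiv0$, and (7) at $\lambda=0$ gives $B_N=\Pi(0)$. The minors obtained by omitting $g_0$, $g_1$ and $g_N$ are $\hat\Omega$, $\Gamma$ and $(-1)^N\Pi(0)\Omega$. Cramer's rule yields $B_0=\hat\Omega/\Omega$ and $B_1=-\Gamma/\Omega$.

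The leading coefficient of $T$ is $\operatorname{diag}(B_0,1/B_0)$. Hence the terms in $\lambda^{N+1}$ of $T_x+TU=U^{[N]}T$ give $u^{[N]}=B_0(B_0u-2B_1)$. The second row gives $w^{[N]}$ in the same way. □

### 2.3 Reduction and smoothness

One argument covers real, complex and repeated eigenvalues.

**Lemma 4.** *Suppose that $\Pi$ is real and that $\varphi(\lambda)=\phi(\lambda^*)^*$ at some point $(x,t)$. Then $\Omega\ne0$ at that point.*

**Proof.** Otherwise a nonzero graded row $L$ of degree less than $N$ annihilates $\psi$ modulo $\Pi$. So does $(L_2^*,L_1^*)$, where the asterisk conjugates coefficients. Lemma 2 gives $L_1L_1^*=L_2L_2^*$. Thus $L_1$ and $L_2$ are nonzero and have equal degrees, although one is even and the other is odd. □

## 3. Singularities of the rational solutions

In this section $x$ and $t$ are complex, and $w$ need not equal $u^*$. The variable $t$ lies in a disc, which we replace by a smaller one whenever convenient. In particular, poles in $x$ may be taken to be distinct holomorphic functions of $t$ with constant orders.

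### 3.1 Finite poles

Besides $\rho$ we use the density $P=(u_xw-uw_x)/(2i)+\rho^2/2$.

**Lemma 5.** *Let a meromorphic solution of (4) have a pole along $x=z(t)$, and put $\xi=x-z(t)$. Then one of $u,w$ has a double pole there and the other has a simple zero. Moreover,*

$$\rho=\mp\frac{2i}{\xi}+\dot z+O(\xi),\qquad P=\frac1{\xi^2}+O(1), \tag{11}$$

*with the upper sign at a pole of $u$. For every $\lambda$, all solutions of $\psi_x=U\psi$ are meromorphic at $\xi=0$, with at most a simple pole.*

**Proof.** See Appendix I. □

For complex $\alpha,\beta$ put

$$c=\alpha+\beta,\qquad k=-2\alpha\beta,\qquad \theta=k\big(x-(\alpha^2+\beta^2)t\big). \tag{12}$$

Let $\mathcal R(\alpha,\beta)$ consist of the solutions $(u,w)=(e^{i\theta}v,e^{-i\theta}\hat v)$ of (4) with the following properties. The functions $v,\hat v$ are rational in $x$, with coefficients holomorphic in $t$. For some $\gamma(t)\ne0$, as $x\to\infty$,

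$$v\to\gamma c,\qquad \hat v\to c/\gamma,\qquad \rho=c^2+O(x^{-2}). \tag{13}$$

Note that $\mathcal R(\alpha,\beta)=\mathcal R(\beta,\alpha)=\mathcal R(-\alpha,-\beta)$.

By (11) and (13), $u$ and $w$ have the same number $d$ of poles, say $x_j$ and $\hat x_j$. Partial fractions give

$$\rho=c^2+\sum_{j=1}^d\Big(\frac{2i}{x-\hat x_j}-\frac{2i}{x-x_j}\Big),\qquad P=P(\infty)+\frac{2d}{x^2}+O(x^{-3}). \tag{14}$$

**Lemma 6.** *Let $u=e^{i(kx-\omega t)}v$ be a rational solution of (3). Then $|u|$ tends to a constant $c\ge0$ as $x\to\infty$, and $\omega=k^2+kc^2$. The pair $(u,u^*)$ belongs to $\mathcal R(\alpha,\beta)$, where*

$$\alpha=\tfrac12(c+\sqrt\Delta),\qquad \beta=\tfrac12(c-\sqrt\Delta). \tag{15}$$

**Proof.** Extend $v^*$ to complex arguments by conjugating coefficients. The equation reads

$$iv_t+v_{xx}+2ikv_x+(\omega-k^2-k\rho)v+i(\rho v)_x=0.$$

Let $v\sim v_0(t)x^\ell$ at infinity, for generic real $t$. Suppose that $\ell\ge1$. If $k\ne0$, nothing cancels $k\rho v$, which has degree $3\ell$. If $k=0$, nothing cancels $(\rho v)_x$, which has degree $3\ell-1>\ell$. Hence $\ell\le0$.

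The leading terms now give $i\dot v_0+(\omega-k^2-kc^2)v_0=0$, where $c=|v_0|$ if $\ell=0$ and $c=0$ otherwise. Thus $|v_0|$ and $c$ are constant, and $v_0$ is an exponential. Being rational, it is constant, so $\omega=k^2+kc^2$.

Finally, the coefficient of $1/x$ in $\rho$ is real. By Lemma 5 it is also an integer multiple of $2i$, so it vanishes. □

### 3.2 The point at infinity

The *degree* of a rational function of $x$ will mean its order of growth at infinity. We write $\sigma_3=\operatorname{diag}(1,-1)$ and $d_m=m(m+1)/2$.

**Lemma 7.** *Let $(u,w)\ne(0,0)$ belong to $\mathcal R(\alpha,\beta)$. Then $\alpha,\beta$ are not both zero; let $\alpha\ne0$. For each eigenfunction $\psi$ at $\alpha$, the vector $\Psi=e^{-i\theta\sigma_3/2}\psi$ is rational in $x$, with coefficients holomorphic in $t$. Its two components have the same degree, which does not depend on $t$. Exactly two degrees occur.*

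1. *If $c\ne0$, they are $-m$ and $m+1$ with $m\ge0$, and $\Psi_2/\Psi_1\to-1/\gamma$.*
2. *If $c=0$, they are $-m$ and $m$ with $m\ge1$, and $2m^2=k\lim_{x\to\infty}x^2\rho$.*

*In the first case let $n$ be the corresponding integer at $\lambda=\beta$, with $n=0$ if $\beta=0$. In the second case put $n=m-1$. Then*

$$d=d_m+d_n. \tag{16}$$

**Proof.** We first show that the spectral problem at $\alpha$ has the form

$$xY_x=\big(A_\infty+O(1/x)\big)Y,$$

with coefficients holomorphic at infinity and $A_\infty$ not a scalar matrix.

Let $c\ne0$. Near infinity write $u=Ae^{i\vartheta}$ and $w=Ae^{-i\vartheta}$, where $A$ and $\vartheta-\theta$ are holomorphic in $1/x$. By (13),

$$A=c+A_2x^{-2}+\cdots,\qquad p:=\vartheta_x=k+p_2x^{-2}+\cdots.$$

The functions $y_\pm=e^{-i\vartheta/2}\phi\pm e^{i\vartheta/2}\varphi$ satisfy

$$\partial_xy_\pm=i(\alpha^2-p/2\mp\alpha A)\,y_\mp.$$

Since $\alpha^2-k/2=\alpha c$, the vector $Y=(y_-,xy_+)^T$ satisfies a system of the required form, with

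$$A_\infty=\begin{pmatrix}0&2i\alpha c\\-i(\alpha A_2+p_2/2)&1\end{pmatrix}.$$

Let $c=0$, and write $v=v_1/x+\cdots$, $\hat v=\hat v_1/x+\cdots$. Then $P=kv_1\hat v_1x^{-2}+O(x^{-3})$, so (14) gives $2d=kv_1\hat v_1=2\alpha^2v_1\hat v_1$. A nonzero rational function that decays has a pole. Hence $d\ge1$ and $\alpha v_1\hat v_1\ne0$. Here we take

$$Y=\Psi,\qquad A_\infty=i\alpha\begin{pmatrix}0&v_1\\-\hat v_1&0\end{pmatrix},\qquad A_\infty^2=d\,I.$$

In both cases infinity is a regular singular point, so $\Psi$ grows at most polynomially. By Lemma 5 it is meromorphic in the whole $x$-plane. It is therefore rational. Multiplied by $\prod_j(x-x_j)(x-\hat x_j)$ it is a polynomial of bounded degree, so its coefficients are holomorphic in $t$. The coefficient matrix of its $t$-equation is holomorphic at $x=\infty$, so its degree does not depend on $t$.

The leading coefficient of $Y$ is an eigenvector of $A_\infty$, and the eigenvalue is the degree of $Y$. The eigenspaces are lines, so two independent solutions of equal degree have a combination of lower degree. Thus the eigenvalues are distinct integers, and both occur as degrees.

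If $c=0$, they are $\pm m$ with $m^2=d$, and both entries of each eigenvector are nonzero. Since $m^2=d_m+d_{m-1}$, this case is proved.

If $c\ne0$, the trace is $1$, so the eigenvalues are $-m$ and $m+1$. Each eigenvector has a nonzero first entry, so $y_+/y_-\to0$. Hence both components of $\Psi$ have the degree of $Y$, and $\Psi_2/\Psi_1\to-1/\gamma$. Taking determinants at $\alpha$ and at $\beta$ gives

$$m(m+1)=\alpha c(p_2+2\alpha A_2),\qquad n(n+1)=\beta c(p_2+2\beta A_2). \tag{17}$$

The second identity also holds when $\beta=0$. The sum of the two is $c^2p_2+2c(c^2+k)A_2$. This is the coefficient of $x^{-2}$ in $P=A^2p+A^4/2$, which equals $2d$ by (14). □

We call $(m,n)$ the *type* of the solution, and the degree of $\Psi$ the degree of $\psi$. The eigenfunctions of degree at most $0$ span a single line. Since $\sigma_3\psi$ is an eigenfunction at $-\lambda$, opposite eigenvalues give the same degrees and the same transformations (8).

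### 3.3 Raising and lowering the type

Consider a DT at a nonzero eigenvalue among $\pm\alpha,\pm\beta$. Call it *raising* if its eigenfunction has positive degree, and *lowering* if that degree is negative.

**Lemma 8.** *Raising and lowering steps map nonzero elements of $\mathcal R(\alpha,\beta)$ to nonzero elements of $\mathcal R(\alpha,-\beta)$. The inverse of a raising step is lowering, and conversely.*

1. *If $\alpha^2\neq\beta^2$, a raising (lowering) step at $\pm\alpha$ increases (decreases) $m$ by one and preserves $n$. Steps at $\pm\beta$ act on $n$ in the same way.*
2. *If $\alpha^2=\beta^2$, a raising (lowering) step moves the type one place forward (backward) in the sequence $(0,0),(1,0),(1,1),(2,1),(2,2),\dots$.*

*A solution of type $(0,0)$ is a plane wave $(\gamma ce^{i\theta},\gamma^{-1}ce^{-i\theta})$ with constant $\gamma$.*

**Proof.** Take a step at $\alpha$ and write $R=e^{-i\theta}r$. By Lemma 7, $r$ is rational with a finite nonzero limit $r_\infty$, which equals $-1/\gamma$ if $c\ne0$. Formula (8) gives

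$$e^{i\theta}\tilde u\to(\alpha-\beta)r_\infty,\qquad e^{-i\theta}\tilde w\to(\alpha-\beta)/r_\infty,$$

$$\tilde\rho=\rho+2k+2ir_x/r=(\alpha-\beta)^2+O(x^{-2}).$$

So the image lies in $\mathcal R(\alpha,-\beta)$, whose phase is $-\theta$.

The degree of $\psi^\dagger$ is minus that of $\psi$, and in particular it is nonzero. The image is therefore not the zero solution, for which $\Psi$ would be constant. Comparing the degree of $\psi^\dagger$ with Lemma 7 gives the stated change of $m$, and all of assertion 2.

On the vectors $\Psi$ the DT acts by

$$\begin{pmatrix}\lambda r&-\alpha\\-\alpha&\lambda/r\end{pmatrix}. \tag{18}$$

This matrix is bounded at $x=\infty$, and so is its inverse when $\lambda^2\ne\alpha^2$. Hence $n$ is preserved when $\alpha^2\ne\beta^2$.

For type $(0,0)$, formula (16) shows that there are no poles. Then $v=\gamma c$ and $\hat v=c/\gamma$, and (4) gives $\dot\gamma=0$. □

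## 4. Rational solutions generated by the N-fold degenerate Darboux transformation

Fix $c\ge0$ and real $k$, and define $\alpha,\beta$ by (15). The *admissible* types are as follows.

| Background | Admissible types |
|---|---|
| $c>0,\ \Delta\le0$ | $m=n\ge0$ |
| $c>0,\ \Delta>0,\ k\ne0$ | all $m,n\ge0$ |
| $c>0,\ k=0$ | $m\ge0,\ n=0$ |
| $c=0,\ k>0$ | $m=n+1\ge1$ |
| $c=0,\ k\le0$ | none |

For an admissible type put

$$N=m+n,\quad \beta_0=(-1)^N\beta,\quad c_0=\alpha+\beta_0,\quad \theta_0=(-1)^N\theta,\quad \Pi=(\lambda-\alpha)^m(\lambda-\beta_0)^n.$$

Then $c_0>0$, because $c_0=c$ for even $N$ and $c_0=\sqrt\Delta$ for odd $N$. The polynomial $\Pi$ is real and meets the requirement of Section 2.2. We list its roots $\eta_1,\dots,\eta_N$ with the copies of $\alpha$ first.

The seed is the plane wave $(c_0e^{i\theta_0},c_0e^{-i\theta_0})$. For $\Psi=e^{-i\theta_0\sigma_3/2}\psi$, its Lax pair becomes

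$$\Psi_x=M\Psi,\qquad \Psi_t=-(2\lambda^2+\alpha^2+\beta^2)M\Psi,\qquad M=i\begin{pmatrix}\lambda^2+\alpha\beta_0&c_0\lambda\\-c_0\lambda&-\lambda^2-\alpha\beta_0\end{pmatrix}.$$

Put $\mathbf 1=(1,1)^T$, $\mu^2=(\lambda^2-\alpha^2)(\lambda^2-\beta^2)$ and $K=(\lambda+\alpha)(\lambda+\beta_0)$. Then $M^2=-\mu^2I$ and $M\mathbf 1=iK(1,-1)^T$. Each polynomial $S(\lambda)$ gives an eigenfunction, entire in $\lambda$,

$$\psi_S=e^{i\theta_0\sigma_3/2}e^{\Xi M}\mathbf 1,\qquad \Xi=x-(2\lambda^2+\alpha^2+\beta^2)t+S(\lambda). \tag{19}$$

The two components of $e^{\Xi M}\mathbf 1$ are

$$\Phi_\pm=\cos\mu\Xi\pm iK\,\frac{\sin\mu\Xi}{\mu}. \tag{20}$$

Let $(u_S,w_S)$ denote the result of inserting the seed and $\psi_S$ into (9) and (10).

**Lemma 9.** *The chains of raising steps at $\eta_1,\dots,\eta_N$ that start from the seed correspond bijectively to the complex polynomials $S$ of degree less than $N$. The chain belonging to $S$ ends at $(u_S,w_S)$.*

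**Proof.** Put $\Pi_j=\prod_{i\le j}(\lambda-\eta_i)$. Suppose that the first $j$ steps, with product $T$, correspond to a polynomial $S$ of degree less than $j$, and that $T\psi_S\equiv0\pmod{\Pi_j}$. This holds for $j=0$ with $S=0$.

At $\lambda=\eta=\eta_{j+1}$ define

$$\chi=\Pi_j^{-1}T\psi_S,\qquad \chi_0=Te^{i\theta_0\sigma_3/2}M\mathbf 1,$$

where the first expression is entire in $\lambda$. Both solve the Lax pair of the $j$-th solution; for $\chi_0$ this uses $M(\eta)^2=0$. They are independent, because

$$\det(\chi,\chi_0)=\det(\mathbf 1,M\mathbf 1)\prod_{i\le j}(\eta+\eta_i)=-4ic_0\eta\prod_{i\le j}(\eta+\eta_i)\ne0.$$

The matrices (18) are bounded at infinity, so $\chi_0$ has degree at most $0$. The possible raising steps are therefore given, once each, by the eigenfunctions $\chi+\delta\chi_0$ with $\delta\in\mathbb C$.

Put $S'=S+\delta\Pi_j$. Expanding $e^{\delta\Pi_jM}$ and using $M(\eta)^2=0$, we see that $\Pi_j^{-1}T\psi_{S'}$ is entire and equals $\chi+\delta\chi_0$ at $\eta$. The next Darboux matrix annihilates this vector, so $T_{j+1}T\psi_{S'}\equiv0\pmod{\Pi_{j+1}}$. This completes the induction. The polynomials $\Pi_0,\dots,\Pi_{N-1}$ form a basis of those of degree less than $N$, and Theorem 3 identifies the end of the chain. □

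**Theorem 10.** *The rational solutions of (3) are exactly the functions*

$$u=g\,u_S,$$

*where $c\ge0$ and $k$ are real, $(m,n)$ is admissible, $|g|=1$, and $S$ is a real polynomial of degree less than $m+n$. All these data are determined by $u$. Every rational solution is real analytic on the whole $(x,t)$-plane. Through (2), the same statements hold for the MNLS equation.*

**Proof.** 1) *The type is admissible.* Let $u$ be a rational solution. By Lemmas 6 and 7, $(u,u^*)$ lies in $\mathcal R(\alpha,\beta)$ and has a type $(m,n)$. If $c=0$, then $m=n+1$, and $2m^2=k\lim x^2|u|^2$ forces $k>0$. If $c>0$ and $k=0$, then $\beta=0$ and $n=0$. If $c>0$ and $\Delta\le0$, then $\beta=\alpha^*$. Since $A_2$ and $p_2$ are real for real $t$, (17) gives $m=n$.

2) *Descent.* Take any solution of this type in $\mathcal R(\alpha,\beta)$. By Lemma 8 we can apply lowering steps at $\eta_N,\dots,\eta_1$ in turn. Each step is unique, because its eigenfunction spans the only line of negative degree. The process ends at a plane wave in $\mathcal R(\alpha,\beta_0)$.

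The scaling $(u,w)\to(gu,w/g)$, with $g\ne0$ complex, preserves (4). It replaces $R$ by $R/g$, so a DT turns it into the scaling by $1/g$. Hence exactly one scaling makes the descent end at the seed. Reversing the descent and applying Lemma 9 gives

$$(u,w)=(g\,u_S,\;g^{-1}w_S) \tag{21}$$

with a complex polynomial $S$ of degree less than $N$. The pair $(g,S)$ is unique, since the reverse of any raising chain is the unique lowering chain. Conversely, Lemmas 8 and 9 show that every pair (21) is a solution of type $(m,n)$.

3) *Rationality.* The Taylor coefficients of (20) at the zeros of $\mu^2$ are polynomials in $x$ and $t$. Counting the factors $e^{\pm i\theta_0/2}$ in (10), we find that $e^{-i\theta}u_S$ and $e^{i\theta}w_S$ are rational in $(x,t)$. Identities proved for $t$ in a disc therefore hold everywhere.

4) *Reduction.* For real $x,t$, formula (20) gives $\varphi_{S^*}(\lambda)=\phi_S(\lambda^*)^*$. Since $\Pi$ is real, it follows that $u_S^*=w_{S^*}$. So the map $(u,w)\to(w^*,u^*)$ acts on (21) by $(g,S)\to(1/g^*,S^*)$. By uniqueness, $w=u^*$ holds exactly when $|g|=1$ and $S$ is real. In that case Lemma 4 shows that $\Omega$ has no real zero. □

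### 4.1 Degree and poles of the rational solutions

Define

$$\nu_\pm=\Delta\pm c\sqrt\Delta,\qquad s_\pm=c^2+\nu_\pm, \tag{22}$$

so that $s_+=3\alpha^2+\beta^2$ and $s_-=\alpha^2+3\beta^2$. We use the following known facts about two families of polynomials.

- Let $\sum_l\pi_l(z)\kappa^l=\exp(z\kappa-\frac43\kappa^3)$, with $\pi_l=0$ for $l<0$. The Yablonskii–Vorob'ev polynomial $Q_m$ is a constant multiple of $\det(\pi_{2i-j})_{i,j=1}^m$ [20]. It is real of degree $d_m$, its zeros are simple [21], and exactly $\lceil m/2\rceil$ of them are real [22].
- Let $H_l$ be the Hermite polynomials. The Wronskian $H_{m,l}$ of $H_l,\dots,H_{l+m-1}$ is a generalized Hermite polynomial. It has degree $ml$ and simple zeros [23].

**Theorem 11.** *A rational solution of type $(m,n)$ can be written in lowest terms as $u=e^{i\theta}F^*G/F^2$, where $F,G$ are polynomials and*

$$F=(x-s_+t)^{d_m}(x-s_-t)^{d_n}+\text{terms of lower total degree}. \tag{23}$$

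*Its denominator thus has degree $m(m+1)+n(n+1)$. As $t\to\pm\infty$, the zeros of $F$ behave as follows.*

1. *If $c>0$ and $\Delta>0$, let $\tau$ be the real cube root of $-3t/(2c\sqrt\Delta)$. The zeros are*

$$s_+t+z\tau+O(1)\ \ \text{with } Q_m(z)=0,\qquad s_-t-z\tau+O(1)\ \ \text{with } Q_n(z)=0. \tag{24}$$

2. *If $c\Delta=0$, let $\tau=|t|^{1/2}$. For a fourth root $\varepsilon$ of $-1$ that depends on the sign of $t$, the zeros are*

$$s_+t+z\tau+O(1)\ \ \text{with } H_{m,n+1}(\varepsilon z/2)=0. \tag{25}$$

*Each term $O(1)$ is a convergent power series in $1/\tau$.*

**Proof.** See Appendix II. □

The order $m$ solutions of [10] use $m$ transformations at each of two eigenvalues. For type $(m,m)$ the theorem gives $2m(m+1)$, the degree conjectured there. When $\Delta<0$ this count can also be read from the determinants of [11]. Theorem 11 shows that no cancellation occurs for any parameter values, and it covers every background.

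### 4.2 Asymptotic behavior and localization

Put $\mathcal L_\nu(y)=4\nu/(1+\nu^2y^2)$. For type $(1,0)$, formula (10) gives the familiar algebraic soliton, with intensity $c^2+\mathcal L_{\nu_+}(x-s_+t+S)$. Type $(0,1)$ gives the same expression with $\nu_-$ and $s_-$. The first soliton is always bright. The second is bright for $k>0$ and dark for $k<0$.

**Theorem 12.** *Let $u$ be a rational solution of type $(m,n)\ne(0,0)$. In cases b)–d) the estimates hold as $t\to\pm\infty$, uniformly in $x$.*

**Case a).** *If $\Delta<0$, then $|u|^2-c^2=O\big((x^2+t^2)^{-1}\big)$.*

**Case b).** *If $\Delta=0$, then $\sup_x\big||u|^2-c^2\big|$ lies between two positive multiples of $|t|^{-1/2}$.*

**Case c).** *If $\Delta>0$ and $c>0$, then*

$$|u|^2=c^2+\sum_{j=1}^{\lceil m/2\rceil}\mathcal L_{\nu_+}(x-X_j^+)+\sum_{j=1}^{\lceil n/2\rceil}\mathcal L_{\nu_-}(x-X_j^-)+O(|t|^{-1/3}). \tag{26}$$

*Here $X_j^\pm=s_\pm t\pm z_j^\pm\tau+O(1)$, with $\tau$ as in (24), and $z_j^+,z_j^-$ are the real zeros of $Q_m,Q_n$.*

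**Case d).** *If $c=0$, then $H_{m,m}(\varepsilon z/2)$ has exactly $m$ real zeros $z_j$, and*

$$|u|^2=\sum_{j=1}^m\mathcal L_{2k}(x-X_j)+O(|t|^{-1/2}),\qquad X_j=2kt+z_j|t|^{1/2}+O(1). \tag{27}$$

*In all cases, and for every $t$,*

$$\int_{-\infty}^{\infty}(|u|^2-c^2)\,dx=4\pi\big(\lceil m/2\rceil+\operatorname{sgn}(k)\lceil n/2\rceil\big). \tag{28}$$

**Proof.** Let $x_1,\dots,x_d$ be the zeros of $F$ at a real time. None is real, and (14) becomes

$$|u|^2-c^2=2i\,\partial_x\log\frac{F^*}{F}=\sum_{j=1}^d\frac{4\operatorname{Im}x_j}{|x-x_j|^2}. \tag{29}$$

Comparing constant terms with (11), we get, for all but finitely many $t$,

$$\dot x_j=c^2+\sum_l\frac{2i}{x_j-x_l^*}-\sum_{l\ne j}\frac{2i}{x_j-x_l}. \tag{30}$$

These equations have the same form as the pole equations of the Benjamin–Ono equation [24].

1) *Case a).* Here $m=n$, and $s_-=s_+^*$ is not real. The leading form in (23) is therefore real and positive definite. It cancels in $F^*_xF-F^*F_x$, which has degree at most $2d-2$. The estimate follows from (29).

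2) *Case c).* Use (24). If $z$ is not real, the corresponding term of (29) is $O(1/\tau)$ uniformly in $x$. If $z$ is real, every other zero and its conjugate are at distance at least a constant times $|\tau|$ from $x_j$. Then (30) reads

$$s_\pm=c^2+\frac1{\operatorname{Im}x_j}+O(1/\tau).$$

Here $\nu_+>0$, and $\nu_-\neq0$ whenever $n\geq1$. Hence $\operatorname{Im}x_j=1/\nu_\pm+O(1/\tau)$, and the corresponding term of (29) is $\mathcal L_{\nu_\pm}(x-\operatorname{Re}x_j)+O(1/\tau)$. This proves (26).

3) *The mass.* By (29), the integral in (28) equals $4\pi\sum_j\operatorname{sgn}\operatorname{Im}x_j$. It does not depend on $t$, because no zero crosses the real axis. In case c), the nonreal zeros of $Q_m$ and $Q_n$ cancel in conjugate pairs. Since $\operatorname{sgn}\nu_-=\operatorname{sgn}k$, the real zeros give (28).

The other cases are joined to case c) by a path of backgrounds with $m,n,S$ fixed. For $m=n$, vary $k$ through negative values with $c$ fixed. For $m=n+1$, let $c$ decrease to $0$ with $k>0$ fixed. The determinant (9) depends continuously on the background along these paths. The degree of $F$ in $x$ is constant by Theorem 11, and $F$ has no real zero. So the number of zeros in each half-plane is constant, and (28) holds in every case.

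4) *Case b).* Write $z_j$ for the numbers $z$ in (25). Now $\dot x_j\to s_+=c^2$. Suppose that $z_j=z_l^*$ for some $l$, possibly $l=j$. Then $x_j-x_l^*$ is bounded, while all other denominators in (30) tend to infinity. This contradicts $\dot x_j\to c^2$.

Thus no $z_j$ is real and no two are conjugate. With $x=s_+t+y\tau$, formula (29) shows that $\tau(|u|^2-c^2)$ converges uniformly to $\sum_j4\operatorname{Im}z_j/|y-z_j|^2$. This rational function is bounded on the real line. It is not zero, because it has a pole at each $z_j$.

5) *Case d).* Now $\dot x_j\to s_+=2k\ne c^2$. So some denominator in (30) does not tend to infinity, which means that $z_j=z_l^*$ for some $l$. The nonreal $z_j$ therefore occur in conjugate pairs and contribute nothing to the mass. For real $z_j$, the argument of step 2 gives $\operatorname{Im}x_j=1/(2k)+O(1/\tau)$, so each contributes $4\pi$. By (28) the mass is $4\pi m$. Hence exactly $m$ of the $z_j$ are real, and (27) follows as in step 2. □

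Call a solution *localized* if $|q|\to c_1$ as $x^2+t^2\to\infty$. For bounded $t$, decay in $x$ is clear from (29). Theorem 12 therefore gives the following criterion.

**Corollary 13.** *A rational solution of the MNLS equation, other than a plane wave, is localized if and only if*

$$b\le-aa_1-\tfrac12a^2c_1^2.$$

*The threshold does not depend on the type or on the free parameters.*

The examples of [10] have $a_1=-1$ and $c_1=1$, so the threshold is $b=a-a^2/2$. In [10, Section 4.1] the first order solution is stated to be localized for all $b<a-3a^2/8$. Between these two values it in fact carries one bright and one dark soliton for large $|t|$. At the larger value $c=2\sqrt\Delta$, and the minimum intensity $c^2+4\nu_-=(c-2\sqrt\Delta)^2$ of the dark soliton is zero.

For $a=1$ and $b=3$ we have $c=1$ and $\Delta=5$. For type $(1,1)$, formulas (2) and (26) give two peaks with velocities $\pm\sqrt5$ and limiting intensities $21\pm4\sqrt5$. These are the values found for the two-peak solution in [10]. On the same background, a solution of type $(m,m)$ splits into exactly $2\lceil m/2\rceil$ peaks, half of them with each height.

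## 5. Conclusions and Discussions

Theorem 10 lists all rational solutions of the MNLS equation and shows that none is singular. On a fixed background, those of type $(m,n)$ are parametrized bijectively by a circle times $\mathbb R^{m+n}$. The key step is identity (16), which expresses the number of poles through the exponents of the spectral problem at infinity. Theorem 11 gives the exact degree. Theorem 12 and Corollary 13 show that localization is lost at the same value of $b$ for every order, namely at the boundary of modulational instability, and they describe the solitons that appear beyond it.

Case d) also shows that $H_{m,m}$ has exactly $m$ zeros on each diagonal of the complex plane. The analogous count for the massive Thirring model is an assumption in [14]. Case c) gives, for the MNLS equation, the kind of hierarchy asked for in [15]. We have not transferred these results to that model. Our asymptotic statements concern the intensity and not the phase, and the case $a=0$ is not covered.

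## Appendix I: Proof of Lemma 5

The substitution $(u,w)(x,t)\to(w,u)(-x,-t)$ preserves (4). It carries $\rho$ and $P$ to their values at $(-x,-t)$, and it preserves the spectral problem after $\phi$ and $\varphi$ are exchanged. It is thus enough to treat a pole of $u$.

**Leading orders.** Let $u\sim u_0\xi^\ell$ with $\ell<0$. In the first equation of (4), $u_{xx}$ has order $\ell-2$ and $u_t$ has order at least $\ell-1$. So the leading terms of $u_x+i\rho u$ cancel. This gives

$$w\sim w_0\xi^{\ell'},\qquad \ell+\ell'=-1,\qquad iu_0w_0=-\ell.$$

In the second equation the coefficient of $\xi^{\ell'-2}$ is $w_0(\ell'-1)(\ell'+\ell)=-w_0(\ell'-1)$. Hence $\ell'=1$, $\ell=-2$ and $u_0w_0=-2i$.

**Next order.** Write $u=u_0\xi^{-2}(1+u_1\xi+\cdots)$ and $w=w_0\xi(1+w_1\xi+\cdots)$. Then $\rho=-2i/\xi+\rho_0+O(\xi)$ with $\rho_0=-2i(u_1+w_1)$, and

$$u_x+i\rho u=u_0(u_1+i\rho_0)\xi^{-2}+O(\xi^{-1}),\qquad w_x-i\rho w=-w_0(1+i\rho_0\xi)+O(\xi^2).$$

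The terms in $\xi^{-3}$ of the first equation give $u_1=i(\dot z-\rho_0)$. The constant terms of the second give $\dot z=\rho_0$. Therefore $u_1=0$ and $w_1=i\rho_0/2$. It follows that

$$P=\rho\Big[\frac1{2i}\Big(\frac{u_x}u-\frac{w_x}w\Big)+\frac\rho2\Big]=\Big(-\frac{2i}\xi+\rho_0+O(\xi)\Big)\Big(\frac i{2\xi}+\frac{\rho_0}4+O(\xi)\Big)=\frac1{\xi^2}+O(1).$$

**Absence of logarithms.** The system for $(\xi\phi,\varphi)^T$ has a simple pole with residue $\begin{pmatrix}1&i\lambda u_0\\0&0\end{pmatrix}$, so its exponents are $0$ and $1$. The exponent $1$ always gives a holomorphic solution. For the exponent $0$, the Frobenius recursion begins with

$$\phi=-i\lambda u_0\xi^{-1}+\cdots,\qquad \varphi=1+i\lambda^2\xi+\cdots.$$

The only obstruction to continuing it is the residue of the right side of $\phi_x=i\lambda^2\phi+i\lambda u\varphi$. That residue is

$$\lambda^3u_0+i\lambda u_0(u_1+i\lambda^2)=i\lambda u_0u_1=0.$$

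Thus $\xi\phi$ and $\varphi$ are holomorphic for every solution. □

## Appendix II: Proof of Theorem 11

Let $F=[\lambda^{N-1}\Phi_+,\lambda^{N-2}\Phi_-,\dots]$, which is $\Omega$ without its exponential factor. We ignore nonzero constant factors in $F$. Formula (10) has the form $u=e^{i\theta}F^*G/F^2$.

By Lemmas 5 and 7, $u$ has $d=d_m+d_n$ distinct double poles for generic $t$. So $F$ has degree at least $d$ in $x$. Once (23) is proved, these poles are all the zeros of $F$, and $F$ is monic in $x$. A common factor of $F^*G$ and $F^2$ would then lower the order of a pole, so the fraction is in lowest terms.

**1) The case $\alpha^2\neq\beta^2$.** Near $\lambda=\alpha$, the function $\mu^2$ is a local coordinate. By (20), $\mu\Phi_\pm$ is the part of $(\mu\pm K)e^{i\mu\Xi}$ that is odd in $\mu$. Put $\kappa=i\mu$ and

$$e^{\kappa(x-(2\lambda^2+\alpha^2+\beta^2)t)}=e^{Z_1\kappa+Z_3\kappa^3+Z_5\kappa^5+\cdots}=\sum_lh_l\kappa^l.$$

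Since $\lambda^2-\alpha^2=-\kappa^2/(\alpha^2-\beta^2)+O(\kappa^4)$, we have

$$Z_1=x-s_+t,\qquad Z_3=\frac{2t}{\alpha^2-\beta^2},$$

and $Z_5,Z_7,\dots$ are constant multiples of $t$.

The $m$ rows of $F$ that belong to $\alpha$ may therefore be taken as the coefficients of $\kappa,\kappa^3,\dots,\kappa^{2m-1}$ in products of $\sum h_l\kappa^l$ with series independent of $x,t$. The same holds for the $n$ rows that belong to $\beta_0$, with $\alpha^2$ and $\beta^2$ exchanged. The Cauchy–Binet formula gives

$$F=\sum_{I,J}C_{IJ}D_I^+D_J^-,\qquad D_I^+=\det(h_{2i-1-l})_{1\le i\le m,\ l\in I}. \tag{31}$$

Here the $C_{IJ}$ are constants, $I$ runs over the $m$-element subsets of $\{0,\dots,2m-1\}$, and $D_J^-$ is the analogous minor of size $n$ at $\beta_0$.

Give $Z_j$ weight $j$. Then $D_I^+$ is homogeneous of weight $m^2-\sum_{l\in I}l\le d_m$, with equality only for $I=\{0,\dots,m-1\}$. Each $Z_j$ is linear in $(x,t)$, so the only monomial that can reach total degree $d_m$ is $Z_1^{d_m}$. The same applies to $D_J^-$. Hence

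$$F=C(x-s_+t)^{d_m}(x-s_-t)^{d_n}+\text{terms of lower total degree}.$$

The constant $C$ is nonzero, since $F$ has degree at least $d$ in $x$. This proves (23).

Now let $\Delta>0$ and put $x=s_+t+z\tau$. As $\alpha^2-\beta^2=c\sqrt\Delta$, we have $Z_1=z\tau$, $Z_3=-\frac43\tau^3$ and $Z_j=O(\tau^3)$ for $j\ge5$. The minor $D_I^+$ of top weight thus has leading term proportional to $\tau^{d_m}Q_m(z)$, and all the others have lower order. The minor $D_J^-$ of top weight has leading term proportional to $((s_+-s_-)t)^{d_n}$, and again all the others have lower order.

So $\tau^{-d_m-3d_n}F$ is a polynomial in $z$ and $1/\tau$ that reduces to a nonzero multiple of $Q_m(z)$ at $1/\tau=0$. The zeros of $Q_m$ are simple, and the implicit function theorem gives the first family in (24). Exchanging the two eigenvalues changes the sign of $\tau$ and gives the second. Together they account for all $d$ zeros.

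**2) The case $\alpha^2=\beta^2$.** Here $c\Delta=0$, $\beta_0=\alpha$, $m=\lceil N/2\rceil$ and $n=\lfloor N/2\rfloor$. Take $\mu=\lambda^2-\alpha^2$ and $E=e^{i\mu\Xi}$. Then (20) becomes

$$\Phi_\pm=\frac{\lambda E^{\pm1}-\alpha E^{\mp1}}{\lambda-\alpha}.$$

Put $f_j=\lambda^{N-j}E^{(-1)^j}$ for $0\le j\le N$. The $j$-th column of $F$ is $(f_{j-1}-\alpha f_j)/(\lambda-\alpha)$, and $f_N=1$ at $\lambda=\alpha$. By column operations, $F$ is the determinant of the first $N+1$ Taylor coefficients of $f_0,\dots,f_N$ at $\alpha$.

Dividing all these functions by $f_N$ leaves the determinant unchanged. They become $\lambda^{2j}$ for $0\le j\le n$ and $\lambda^{2j+1}f_N^{-2}$ for $0\le j<m$. Replace $\lambda^{2j}$ by $\mu^j$ in both groups, using column operations, and expand in $\mu$. This gives

$$F=\det(h_{n+1+i-j})_{i,j=1}^m,\qquad \sum_lh_l\mu^l=\lambda\exp\big(\mp2i\mu(x-s_+t-2\mu t+S)\big), \tag{32}$$

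with the upper sign for even $N$.

Give $x-s_+t$ weight $1$ and $t$ weight $2$. Then $h_l$ has weight at most $l$, so $F$ has weight at most $m(n+1)=d$. As before, this proves (23), now with $s_+=s_-$.

Finally put $x=s_+t+z\tau$ with $\tau=|t|^{1/2}$. By the generating function $e^{2y\zeta-\zeta^2}=\sum_lH_l(y)\zeta^l/l!$, the part of $h_l$ of weight $l$ is

$$\alpha(\mp4it)^{l/2}\,H_l(\varepsilon z/2)/l!,\qquad \varepsilon^4=-1.$$

Since $H_l'=2lH_{l-1}$, the determinant of these leading parts is a nonzero multiple of $\tau^dH_{m,n+1}(\varepsilon z/2)$. Thus $\tau^{-d}F$ is a polynomial in $z$ and $1/\tau$ whose value at $1/\tau=0$ has $d$ simple zeros. The implicit function theorem gives (25). □
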